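# Reflective algebras and braided module categories without factorizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugitani determined the structure of reflective algebras over a factorizable Hopf algebra. We drop the factorizability hypothesis and work over an arbitrary finite braided tensor category $\mathcal C$, in any characteristic. The Müger center of $\mathcal C$ defines finitely many sectors. We prove that the braided module categories in each sector are equivalent to ordinary module categories over a finite tensor category whose dimension depends only on the Müger center. This describes all exact braided module categories and their module braidings. It also describes every reflective algebra modulo a nilpotent ideal, which in characteristic zero vanishes exactly when the Müger center is semisimple. Finally, we compute the kernel of the Walton–Yadav map and classify all factorizable comodule algebras.

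## 1. Introduction

The field $k$ is algebraically closed. Algebras are finite-dimensional and abelian categories are finite.

### 1.1. Previous results

Let $(H,R)$ be a quasitriangular Hopf algebra and $A\neq0$ a left $H$-comodule algebra. Laugwitz, Walton and Yakimov [LWY] constructed the *reflective algebra* $R_H(A)$. It is a quasitriangular comodule algebra whose modules form the *reflective center* $\mathcal R(A\text{-mod})$, a braided module category over $H$-mod. Sugitani [Su, Theorems 5.2, 6.1, 6.3, 6.7] proved the following.

* If $H$ is factorizable, every quasitriangular comodule algebra $B$ is isomorphic to $B^{\mathrm{co}H}\otimes H$. Moreover $R_H(A)\cong A_{\rm triv}\otimes H$, and its universal $K$-matrices correspond to algebra maps $H\to Z(A)$.
* $R_H(A)$ is factorizable, in the sense of Walton and Yadav [WY], if and only if $H$ is factorizable and $A$ is simple.

For general $H$, [Su, Theorem 4.4] describes one quotient of $R_H(A)$. It is a cotensor product $H\square_TA$, where $T$-mod is the Müger center of $H$-mod.

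Braided module categories over *fusion* categories in characteristic zero are studied in [DN, JR]. Without semisimplicity, [BJSS] proves cofactorizability of nondegenerate categories, and Décoppet [Déc] proves cofactorizability relative to the Müger center. These two results control the braided module categories on which the Müger center braids trivially. Décoppet and Stroiński [DS] give a criterion for Morita equivalence to a finite tensor category, and note that it attaches a braided fusion 2-category to a slightly degenerate category. Finiteness properties of Drinfeld centers of tensor 2-categories are studied in [DSZ].

### 1.2. New results

Let $\mathcal C$ be any finite braided tensor category, with Müger center $\mathcal E$. The coends
$$\mathbb O=\int^{X\in\mathcal E}X^*\otimes X\ \subseteq\ \mathbb F=\int^{X\in\mathcal C}X^*\otimes X$$
are Hopf algebras in $\mathcal C$, and $\mathbb O$ is commutative. Both act on every object of a braided module category (§2).

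Let $\mathfrak m_0,\dots,\mathfrak m_n$ be the maximal ideals of the algebra object $\mathbb O$, with $\mathfrak m_0$ the kernel of the counit. Their intersection $\mathfrak r$ is nilpotent. Put
$$S_i=\mathbb O/\mathfrak m_i,\qquad \mathcal E_i=\{S_i\text{-modules in }\mathcal E\},\qquad d_i=\operatorname{FPdim}\mathcal E_i=\frac{\operatorname{FPdim}\mathcal E}{\operatorname{FPdim}S_i}.$$
For example, if $\mathcal E=\operatorname{Rep}G$ for a finite group $G$, the indices are the conjugacy classes $[g]$, we have $\mathcal E_g=\operatorname{Rep}C_G(g)$, and $\mathfrak r=0$.

The *sector* $\mathcal M^{(i)}$ of a braided module category $\mathcal M$ consists of the objects killed by $\mathfrak m_i$. We say $\mathcal M$ has *type $i$* if $\mathcal M=\mathcal M^{(i)}$. The objects killed by $\mathfrak r$ form a subcategory $\mathcal M^{\rm red}=\bigoplus_i\mathcal M^{(i)}$. It contains all simple objects, and it equals $\mathcal M$ if $\mathcal M$ is exact (Lemma 2).

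Write $\operatorname{Rex}_{\mathcal C}$ for right exact module functors and $\operatorname{Br}$ for the braided ones among them.

**Theorem A (structure).** For each $i$ there is an indecomposable exact braided module category $\mathcal P_i$ of type $i$. Fix any such $\mathcal P_i$ and put $\mathcal A_i=\operatorname{Br}(\mathcal P_i,\mathcal P_i)$.

1. $\mathcal A_i$ is a finite tensor category of Frobenius–Perron dimension $d_i$. Its Drinfeld center contains $\mathcal E_i$ as a subcategory equal to its own centralizer.
2. $\operatorname{Br}(\mathcal P_i,-)$ is a biequivalence from braided $\mathcal C$-module categories of type $i$ to right $\mathcal A_i$-module categories, with inverse $\mathcal N\mapsto\mathcal N\boxtimes_{\mathcal A_i}\mathcal P_i$. It preserves and reflects exactness and indecomposability.
3. The module braidings on the module category $\bigoplus_i\mathcal N_i\boxtimes_{\mathcal A_i}\mathcal P_i$ are in bijection with $\prod_i\operatorname{Alg}_{\mathcal C}(\mathbb F,\mathsf Z(\mathcal N_i))$. Here $\mathsf Z(\mathcal N_i)\in\mathcal E$ is the internal endomorphism algebra of the identity in the $\mathcal E$-module category $\operatorname{Rex}_{\mathcal A_i}(\mathcal N_i,\mathcal N_i)$.

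One may take $\mathcal P_0=\mathcal C$, and then $\mathcal A_0=\mathcal E$.

**Theorem B (reflective centers).** Let $\mathcal M\ne0$ be any $\mathcal C$-module category.

1. There is an equivalence of braided module categories
$$\mathcal R(\mathcal M)^{\rm red}\simeq\bigoplus_{i=0}^n\operatorname{Rex}_{\mathcal C}(\mathcal P_i,\mathcal M)\boxtimes_{\mathcal A_i}\mathcal P_i,$$
under which the forgetful functor to $\mathcal M$ is evaluation. Every summand is nonzero, and $\mathcal R(\mathcal M)^{\rm red}=\mathcal R(\mathcal M)$ if and only if $\mathfrak r=0$.
2. $\mathcal R(\mathcal M)$ is exact if and only if $\mathfrak r=0$ and each $\operatorname{Rex}_{\mathcal C}(\mathcal P_i,\mathcal M)$ is exact over $\mathcal A_i$.
3. $\mathcal R(\mathcal M)$ is indecomposable exact if and only if $\mathcal C$ is nondegenerate and $\mathcal M\simeq\mathrm{Vec}$ as a linear category.

For $\mathcal C=H$-mod and $\mathcal E=\mathrm{Vec}$, there is one sector, $\mathcal A_0=\mathrm{Vec}$, $\mathbb F\cong H$ and $\mathsf Z(A\text{-mod})=Z(A)$. Theorems A and B then give Sugitani's structure theorem and classification of $K$-matrices.

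The action of $\mathbb F$ on a braided module category defines an algebra map
$$\theta_{\mathcal M}:\mathbb F\to\int_{M\in\mathcal M}\underline{\operatorname{End}}(M).$$
Following [WY], an indecomposable exact $\mathcal M$ is *nondegenerate* if $\theta_{\mathcal M}$ is invertible, and *weakly factorizable* if $\operatorname{Hom}(\mathbf 1,\theta_{\mathcal M})$ is bijective.

**Theorem C (factorizability).** Let $\mathcal M$ be a braided module category and $I=\mathbb O\cap\ker\theta_{\mathcal M}$.

1. We have $\ker\theta_{\mathcal M}=\mathbb FI$ and
$$\operatorname{FPdim}(\operatorname{im}\theta_{\mathcal M})=\frac{\operatorname{FPdim}\mathcal C}{\operatorname{FPdim}\mathcal E}\,\operatorname{FPdim}(\mathbb O/I).$$
2. If $\mathcal M$ is indecomposable exact, the following are equivalent:
   * (a) $\mathcal M$ is nondegenerate;
   * (b) $\mathcal M$ is weakly factorizable;
   * (c) $\operatorname{Hom}(\mathbf 1,\theta_{\mathcal M})$ is injective;
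   * (d) $\mathcal C$ is nondegenerate;
   * (e) $\mathcal C$ is nondegenerate and $\mathcal M\simeq\mathcal C$ as a braided module category.

The implication (b)⇒(a) was asked for in [WY].

In characteristic zero, Deligne's theorem [Del] gives $\mathcal E\simeq\operatorname{Rep}(V\rtimes G,z)$. Here $G$ is a finite group, $V$ is an odd $G$-module, and $z\in G$ is central with $z^2=1$ and $z|_V=-1$. The category $\mathcal E$ is semisimple exactly when $V=0$.

**Theorem D.** Let $\operatorname{char}k=0$. We do not assume that $\mathcal C$ is semisimple.

1. The sectors correspond to the conjugacy classes $[g]$ of $G$, and $\mathfrak r=0$ if and only if $\mathcal E$ is semisimple.
2. Up to equivalence, $\mathcal C$ has finitely many indecomposable exact braided module categories if and only if $\mathcal E$ is semisimple. In that case $\mathcal A_g$ is a fusion category of dimension $|C_G(g)|$.
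3. If $\mathcal E=\operatorname{Rep}G$, one can choose $\mathcal P_g$ so that $\mathcal A_g\simeq\mathrm{Vec}^{\omega_g}_{C_G(g)}$ for a 3-cocycle $\omega_g$.
4. If $\mathcal E=\mathrm{sVec}$, there are exactly four indecomposable exact braided module categories.

**Corollary E.** Let $(H,R)$ be any quasitriangular Hopf algebra, $\mathcal C=H$-mod and $\mathcal E=T$-mod.

1. For $A\neq0$, the algebra $R_H(A)$ has a nilpotent $H$-costable ideal $N$ such that $R_H(A)/N\cong R_0\times\dots\times R_n$ as quasitriangular comodule algebras, where
$$R_i\text{-mod}\simeq\operatorname{Rex}_{\mathcal C}(\mathcal P_i,A\text{-mod})\boxtimes_{\mathcal A_i}\mathcal P_i,\qquad\dim R_i=\frac{\dim A\,\dim H}{d_i}.$$
The factor $R_0$ is Sugitani's quotient $H\square_TA$. We have $N=0$ if and only if $\mathfrak r=0$. In characteristic zero this means that $T$ is semisimple.
2. If $(B,K)$ is an $H$-simple quasitriangular comodule algebra of type $i$, the map $\theta_B$ of [WY] has rank $\dim H/d_i$.
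3. An arbitrary quasitriangular comodule algebra $(B,K)$ is factorizable if and only if $H$ is factorizable and $(B,K)\cong(M_m(k)\otimes H,(R_{21}R)_{13})$ for some $m\geq1$.

**Scope.** We claim no novelty for fusion categories in characteristic zero. Theorem A(2) for $\mathcal P_0=\mathcal C$ is essentially a form of relative cofactorizability [Déc]. The main new points are the other sectors in the nonsemisimple case, the resulting decomposition of reflective centers, and Theorem C. When $\mathfrak r\ne0$, we describe a non-exact $\mathcal M$ only through $\mathcal M^{\rm red}$. Theorem C(1) has no such restriction.

## 2. Preliminaries

We suppress associativity constraints and use the duality conventions of [EGNO]. A full subcategory is *closed* if it is closed under finite sums and subquotients; it is then finite. Tensor subcategories are closed. Indecomposable categories are nonzero.

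### 2.1. Results used

Here $\mathcal D$ denotes a finite tensor category.

**(F1)** [EGNO, Chapter 7; DSS]. Every $\mathcal D$-module category is of the form $\mathcal D_D$. One may take $D=\underline{\operatorname{End}}(L)$ for a projective generator $L$, with equivalence $-\triangleright_DL$. The action is biexact, and $X\triangleright M\neq0$ for $X,M\ne0$. Right exact module functors correspond to bimodules. Adjoints of module functors are module functors. Every additive module functor out of an exact module category is exact.

If $\mathcal P$ is indecomposable exact, $\operatorname{Rex}_{\mathcal D}(\mathcal P,\mathcal P)$ is a finite tensor category of dimension $\operatorname{FPdim}\mathcal D$. The functor $Z\mapsto Z\triangleright-$ identifies the two Drinfeld centers, up to reversal of the braiding. Also $\operatorname{FPdim}Z(\mathcal D)=(\operatorname{FPdim}\mathcal D)^2$, and $Z(\mathcal D)\to\mathcal D$ is surjective.

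**(F2)** [EGNO, Theorem 6.1.16, Lemma 6.2.4, §6.3]. A surjective tensor functor $F:\mathcal D\to\mathcal D_1$ preserves projectives. Hence every object of $\mathcal D_1$ is a quotient of some $F(X)$, and both adjoints of $F$ are exact. They multiply dimensions by $\operatorname{FPdim}\mathcal D/\operatorname{FPdim}\mathcal D_1$. A fully faithful tensor functor is an equivalence onto a tensor subcategory.

**(F3)** [CSZ, Theorem 7.1]. An algebra in $\mathcal D$ is exact if and only if it has no nonzero nilpotent ideal, if and only if it is a product of simple algebras. In particular, $\mathfrak r$ is the largest nilpotent ideal of $\mathbb O$ and $\mathbb O/\mathfrak r=\prod S_i$.

If $\mathcal D$ is braided and $S$ is simple commutative, then $\operatorname{Hom}(\mathbf 1,S)=k$ and $\mathcal D_S$ is a finite tensor category [CSZ; SY, Theorem 5.5]. Apply (F2) to the free module functor. It shows that $\operatorname{FPdim}\mathcal D_S=\operatorname{FPdim}\mathcal D/\operatorname{FPdim}S$, and that a $\mathcal D_S$-module category is indecomposable exact over $\mathcal D_S$ if and only if it is so over $\mathcal D$.

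**(F4)** [Sh]. In a nondegenerate braided category $\mathcal Y$, such as a Drinfeld center, the centralizer of a tensor subcategory $\mathcal D$ satisfies
$$\mathcal D''=\mathcal D,\qquad\operatorname{FPdim}\mathcal D\cdot\operatorname{FPdim}\mathcal D'=\operatorname{FPdim}\mathcal Y.$$
The map $\mathbb O\to\mathbb F$ is monic, $\operatorname{FPdim}\mathbb O=\operatorname{FPdim}\mathcal E$, and $\operatorname{FPdim}\mathbb F=\operatorname{FPdim}\mathcal C$.

A braided category is nondegenerate if the map $\operatorname{Hom}(\mathbf 1,\mathbb F)\to\operatorname{Hom}(\mathbb F,\mathbf 1)$ given by its Hopf pairing is injective. This map sends the unit to the counit. Applied to $\mathcal E$, the criterion shows that $\operatorname{Hom}(\mathbf 1,\mathbb O)=k$ forces $\mathcal E=\mathrm{Vec}$.

### 2.2. Reflections

We use the following shorthand for maps on $X\triangleright Y\triangleright M$ and $Y\triangleright X\triangleright M$. The letter $c$ denotes the braiding of the two factors from $\mathcal C$. For a family $e_X:X\triangleright M\to X\triangleright M$, the letter $e$ acts on $M$ and the factor adjacent to it. Words are composed from right to left.

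A *reflection* on $M$ is a natural family of automorphisms $e_X$ with
$$e_{X\otimes Y}=e\,c\,e\,c^{-1}.\tag{R1}$$
A *module braiding* is a reflection $e_{-,M}$ on each $M$, natural in $M$, with
$$e_{X,Y\triangleright M}=c\,e\,c.\tag{R2}$$
On $B$-mod these are the axioms of a universal $K$-matrix. A module functor is *braided* if it intertwines the module braidings.

An object $M$ is *transparent* if $e_{X,M}=\mathrm{id}$ for all $X$. Transparent objects form a closed subcategory. In $\mathcal C$, with the double braiding as module braiding, this subcategory is $\mathcal E$.

Let $\alpha_X^\pm$ be the functor $X\triangleright-$ with module structure $c^{\pm1}$. As in [DN], (R2) says that $e_X:\alpha^+_X\to\alpha^-_X$ is a module transformation. For $X\in\mathcal E$ the two functors agree, and we write $\alpha_X$. The structure maps of a module functor $F$ are isomorphisms of module functors $F\alpha_X^\pm\cong\alpha^\pm_XF$.

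The reflective center $\mathcal R(\mathcal M)$ consists of objects of $\mathcal M$ equipped with a reflection. With the action defined by (R2), it is a braided module category [LWY]. Any module functor transports reflections, and so induces a braided functor between reflective centers.

The formula $e_X=c_{Z,X}\sigma_X$ identifies $\mathcal R(\mathcal C)$ with $\mathcal Z:=Z(\mathcal C)$, where $\sigma_X:X\otimes Z\to Z\otimes X$ is the half-braiding. Indeed, the hexagon for $\sigma$ becomes $e_{X\otimes Y}=c^{-1}ece$, which is (R1) after conjugation by $c$.

Write $Y^+=(Y,c_{-,Y})$ and $Y^-=(Y,c_{Y,-}^{-1})$. The definitions give:

* the action of $Y$ on $\mathcal Z$ is $Y^+\otimes-$;
* $Y^-$ has the identity reflection, and $Z\otimes Y^-$ has the reflection $e^Z_X\otimes Y$;
* $e^Z_X$ is the double braiding of $X^+$ with $Z$.

Finally, reflections on $M$ are the same as $\mathbb F$-module structures $\rho:\mathbb F\triangleright M\to M$ [BBJ, WY, Sch]. On $X^*\otimes X$, the action is $(\mathrm{ev}_X\triangleright M)(X^*\triangleright e_X)$. Likewise, reflections defined only for $X\in\mathcal E$ are $\mathbb O$-module structures. In particular, $\mathfrak m_0$ kills $M$ if and only if $e_X=\mathrm{id}$ for all $X\in\mathcal E$.

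## 3. The action of the Müger center

The first lemma is a form of relative factorizability; compare [Déc].

**Lemma 1.** Every object of $\mathcal Z^{(0)}$ is a quotient of some $X^+\otimes Y^-$.

*Proof.* The subcategories $\mathcal C^+$ and $\mathcal C^-$ are each other's centralizers. So the tensor subcategory they generate has centralizer $\mathcal C^+\cap\mathcal C^-=\mathcal E^+$. By (F4), it equals $(\mathcal E^+)'=\mathcal Z^{(0)}$. Apply (F2) to $\mathcal C\boxtimes\mathcal C\to\mathcal Z^{(0)}$, noting that every object of a Deligne product is a quotient of some $X\boxtimes Y$. ∎

**Lemma 2.** Let $\mathcal M$ be a braided module category.

1. Each $\mathcal M^{(i)}$ is a closed module subcategory, and $\mathcal M^{\rm red}=\bigoplus\mathcal M^{(i)}$ contains all simple objects. If $\mathcal M$ is exact, then $\mathcal M=\mathcal M^{\rm red}$.
2. Let $\mathcal P$ and $\mathcal M$ have type $i$, and put $S=S_i$. Their $\mathcal C$-actions extend to $\mathcal C_S$. Moreover, $\operatorname{Rex}_{\mathcal C_S}(\mathcal P,\mathcal M)$ is the full subcategory of $\operatorname{Rex}_{\mathcal C}(\mathcal P,\mathcal M)$ of functors that intertwine $e_X$ for all $X\in\mathcal E$.

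*Proof.* For $X\in\mathcal E$, the map $e_X$ is a module endomorphism of $\alpha_X$. Hence $\rho:\alpha_{\mathbb O}\to\mathrm{id}$ is a module transformation.

(1) For an ideal $I\subseteq\mathbb O$, let $IM$ be the image of $I\triangleright M\to M$. By the preceding observation, $M\mapsto IM$ is an additive module functor. So the objects killed by $I$ form a module subcategory, which is closed by exactness of the action. The idempotents of $\prod S_i$ give the decomposition.

As $\mathfrak r$ is nilpotent, $\mathfrak rM=0$ for simple $M$. If $\mathcal M$ is exact, the functor $M\mapsto\mathfrak rM$ is exact by (F1), and therefore zero.

(2) Write $\mathcal M=\mathcal C_A$. Then $\rho:\alpha_S\to\mathrm{id}$ is an $A$-bimodule map $S\otimes A\to A$ that is also an $S$-action. It is therefore multiplication through a central algebra map $S\to A$. Thus $A$ is an algebra in $\mathcal C_S$, and $\mathcal M=(\mathcal C_S)_A$. Do the same for $\mathcal P$.

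The functor given by a bimodule commutes with $\rho$ exactly when the left and right $S$-actions on that bimodule agree through the braiding. This is the condition for being a bimodule in $\mathcal C_S$. ∎

Let $\operatorname{Res}:\mathcal Z={}_{\mathbb F}\mathcal C\to{}_{\mathbb O}\mathcal C$ be restriction, with left adjoint $\operatorname{Ind}=\mathbb F\otimes_{\mathbb O}-$. The target is the finite tensor category of objects of $\mathcal C$ with a half-braiding against $\mathcal E$. The functor $\operatorname{Res}$ is a tensor functor.

**Lemma 3.** The functor $\operatorname{Ind}$ is exact, and $\operatorname{Ind}\operatorname{Res}W\cong\operatorname{Ind}(\mathbf 1)\otimes W$. For an ideal $I\subseteq\mathbb O$, the object $\operatorname{Ind}(\mathbb O/I)=\mathbb F/\mathbb FI$ is killed by $I$, and
$$\operatorname{FPdim}(\mathbb F/\mathbb FI)=\frac{\operatorname{FPdim}\mathcal C}{\operatorname{FPdim}\mathcal E}\operatorname{FPdim}(\mathbb O/I).$$

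*Proof.* An $\mathbb O$-module $Y$ is a quotient of $\mathbb O\otimes Y\subseteq\operatorname{Res}(\mathbb F\otimes Y)$, so $\operatorname{Res}$ is surjective. By (F2), $\operatorname{Ind}$ is exact and multiplies dimensions by a constant. The identity $\operatorname{Ind}(\mathbb O)=\mathbb F$ and (F4) determine this constant. The stated isomorphism is the projection formula.

Put $Z=\mathbb F/\mathbb FI$. Since $\mathcal Z$ is itself a braided module category, $I\triangleright Z\to Z$ is a morphism in $\mathcal Z$. The kernel of its mate $Z\to{}^*I\triangleright Z$ is therefore an $\mathbb F$-submodule. It contains the image of the unit $\mathbf 1\to Z$, so it is all of $Z$. ∎

**Proof of Theorem C(1).** The ideal $J=\ker\theta_{\mathcal M}$ is the largest subobject of $\mathbb F$ killing all objects of $\mathcal M$. Clearly $\mathbb FI\subseteq J$.

Let $\mathcal W$ be the class of $W\in\mathcal Z$ such that $J$ kills $X^+\otimes W$ for every $X\in\mathcal C$. It is closed under subquotients and under $X^+\otimes-$. By §2.2 it is also closed under $-\otimes Y^-$. Since $\mathcal Z$ is braided, Lemma 1 shows that $\mathcal W$ is closed under tensoring with $\mathcal Z^{(0)}$.

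As $\mathbb O$ has finite length, some $M\in\mathcal M$ has annihilator exactly $I$ in $\mathbb O$. Give $W=\underline{\operatorname{Hom}}(M,M)$ the reflection transported by the module functor $\underline{\operatorname{Hom}}(M,-)$. Then $X^+\otimes W\cong\underline{\operatorname{Hom}}(M,X\triangleright M)$ is killed by $J$, so $W\in\mathcal W$.

The action on $M$ gives a monomorphism of $\mathbb O$-modules $\mathbb O/I\to W$. Lemma 3 yields
$$\mathbb F/\mathbb FI\hookrightarrow\operatorname{Ind}(\mathbf 1)\otimes W,\qquad\operatorname{Ind}(\mathbf 1)=\mathbb F/\mathbb F\mathfrak m_0\in\mathcal Z^{(0)}.$$
Thus $J$ kills $\mathbb F/\mathbb FI$, which gives $J\subseteq\mathbb FI$. The dimension formula follows from Lemma 3. ∎

## 4. Constructing braided functors

**Lemma 4.** Adjoints of braided module functors are braided. If $N,N'$ are transparent objects of a braided module category, then $\underline{\operatorname{Hom}}(N,N')\in\mathcal E$.

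*Proof.* Let $L\dashv U$ with $L$ braided. The structure map $X\triangleright UM\to U(X\triangleright M)$ is adjoint to
$$L(X\triangleright UM)\cong X\triangleright LUM\to X\triangleright M.$$
This composite intertwines $L(e_{X,UM})$ and $e_{X,M}$, because $L$ is braided and $e$ is natural. Hence $U$ is braided. The argument for left adjoints is dual.

If $N$ is transparent, $-\triangleright N$ is braided by (R2). Its right adjoint $\underline{\operatorname{Hom}}(N,-)$ is then braided, so it preserves transparent objects. ∎

**Lemma 5.** In any braided module category $\mathcal F$, every $F\in\mathcal F^{(0)}$ is a quotient of $X\triangleright N$ for some $X\in\mathcal C$ and some transparent $N\in\mathcal F$.

*Proof.* With its transported reflection, $W=\underline{\operatorname{Hom}}(F,F)$ lies in $\mathcal Z^{(0)}$. The evaluation $W\triangleright F\to F$ is an epimorphism intertwining $e^W_X\triangleright F$ and $e_{X,F}$. By Lemma 1, $W$ is a quotient of some $X^+\otimes Y^-=X\triangleright(Y,\mathrm{id})$. We obtain an epimorphism
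$$X\triangleright(Y\triangleright F,\mathrm{id})\to(F,e_{-,F})$$
in $\mathcal R(\mathcal F)$.

Let $N\subseteq{}^*X\triangleright F$ be the image of its mate. The mate intertwines the identity reflection with the module braiding of ${}^*X\triangleright F$, so $N$ is transparent. The epimorphism factors through $X\triangleright N$. ∎

We will apply Lemma 5 to a category of functors.

**Lemma 6.** Let $\mathcal P,\mathcal M$ be braided module categories. Then $\mathcal F=\operatorname{Rex}_{\mathcal C}(\mathcal P,\mathcal M)$, with $X\triangleright F=\alpha_X^-F$, is a braided module category. Its transparent objects form $\operatorname{Br}(\mathcal P,\mathcal M)$. If $\mathcal P$ and $\mathcal M$ both have type $i$, then $\mathcal F^{(0)}=\operatorname{Rex}_{\mathcal C_{S_i}}(\mathcal P,\mathcal M)$.

*Proof.* Define $\epsilon_{X,F}$ as the composite of module transformations
$$\alpha_X^-F\cong F\alpha^-_X\xrightarrow{\ Fe_X^{-1}\ }F\alpha_X^+\cong\alpha_X^+F\xrightarrow{\ e_XF\ }\alpha^-_XF.$$
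At $p\in\mathcal P$ it equals $ab^{-1}$, where $a$ is the module braiding of $F(p)$ and $b$ is the reflection transported from $p$.

By (R2) and naturality in $\mathcal M$, the map $b$ commutes with $cac$. By the same facts in $\mathcal P$, it commutes with $cbc$. Hence it commutes with $(cac)(cbc)^{-1}=c\epsilon c^{-1}$, and
$$\epsilon_{X\otimes Y}=(acac^{-1})(bcbc^{-1})^{-1}=a\,(c\epsilon c^{-1})\,b^{-1}=\epsilon\,c\,\epsilon\,c^{-1}.$$
This is (R1).

For the functor $\alpha_Y^-F$, the two reflections are $cac$ and $c^{-1}bc$. Their ratio is $cac\cdot c^{-1}b^{-1}c=c\epsilon c$, which is (R2).

Finally, $\epsilon_{X,F}=\mathrm{id}$ exactly when $F$ intertwines $e_X$. The remaining assertions follow from this and Lemma 2(2). ∎

The next lemma turns generation into exactness.

**Lemma 7.** Let $\mathcal A$ be a tensor subcategory of a finite tensor category $\mathcal B$. Let $\mathcal F$ be a $\mathcal B$-module category and $\mathcal N\subseteq\mathcal F$ a closed $\mathcal A$-module subcategory. Assume:

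* (a) every object of $\mathcal F$ is a quotient of $Y\triangleright N$ with $Y\in\mathcal B$ and $N\in\mathcal N$;
* (b) $\underline{\operatorname{Hom}}(N,N')\in\mathcal A$ for all $N,N'\in\mathcal N$.

If $L$ is a projective generator of $\mathcal N$, then $\underline{\operatorname{Hom}}(L,-):\mathcal F\to\mathcal B$ is exact and faithful.

*Proof.* Put $D=\underline{\operatorname{End}}(L)\in\mathcal A$ and $\Phi=-\triangleright_DL:\mathcal B_D\to\mathcal F$. This right exact module functor restricts to an equivalence $\mathcal A_D\simeq\mathcal N$, by (b) and (F1). It is fully faithful on free modules, since
$$\operatorname{Hom}_D(Y\otimes D,Y'\otimes D)=\operatorname{Hom}(Y,Y'\otimes D)=\operatorname{Hom}(Y\triangleright L,Y'\triangleright L).$$

We claim that $\Phi(W)\ne0$ whenever $W\neq0$. The forgetful functor $\mathcal B_D\to\mathcal B$ has right adjoint $-\otimes D^*$, and the unit $W\to W\otimes D^*$ is monic. Its mate is a nonzero $D$-module map $W^*\otimes W\to D^*$. The image $W'$ of this map lies in $\mathcal A_D$, so $\Phi(W')\ne0$. Since $\Phi(W')$ is a quotient of $W^*\triangleright\Phi(W)$, the claim follows.

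Now let $Q$ be a projective generator of $\mathcal B$, and let $q:F\to Q\triangleright L$ be an epimorphism. By (a), there is an epimorphism $Y\triangleright L\to F$. Its composite with $q$ is $\Phi(f)$ for some $f:Y\otimes D\to Q\otimes D$. Then $\Phi(\operatorname{coker}f)=0$, so $f$ is epic by the claim. As $Q\otimes D$ is projective, $f$ splits. Hence $q$ splits.

Thus $Q\triangleright L$ is projective, so $\operatorname{Hom}(Q,\underline{\operatorname{Hom}}(L,-))$ is exact. Therefore $\underline{\operatorname{Hom}}(L,-)$ is exact. By (a) it kills no nonzero object, so it is faithful. ∎

## 5. Proof of Theorem A

**Step 1: existence.** By Lemma 3, $\mathcal Z^{(i)}$ contains the nonzero object $\mathbb F/\mathbb F\mathfrak m_i$. Write $\mathcal Z^{(i)}=\mathcal C_A$ and choose a simple quotient algebra $A'$ of $A$. The full module subcategory $\mathcal C_{A'}$ inherits the braiding and has type $i$. It is indecomposable exact by (F3).

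Now fix any indecomposable exact $\mathcal P$ of type $i$, and put
$$S=S_i,\qquad\mathcal A=\operatorname{Br}(\mathcal P,\mathcal P),\qquad\mathcal B=\operatorname{Rex}_{\mathcal C_S}(\mathcal P,\mathcal P).$$
By (F1) and (F3), $\mathcal B$ is a finite tensor category with
$$\operatorname{FPdim}\mathcal B=\operatorname{FPdim}\mathcal C/\operatorname{FPdim}S.\tag{1}$$
By Lemmas 4 and 6, $\mathcal A$ is a tensor subcategory of $\mathcal B$. Applying (R2) to $X\triangleright\mathrm{id}$ shows that $\alpha^-_X\in\mathcal B$ for all $X\in\mathcal C$, and that $\alpha_X\in\mathcal A$ for $X\in\mathcal E$.

**Step 2: every $\mathcal M$ of type $i$ is monadic over $\mathcal P$.** Put
$$\mathcal F=\operatorname{Rex}_{\mathcal C_S}(\mathcal P,\mathcal M),\qquad\mathcal N=\operatorname{Br}(\mathcal P,\mathcal M).$$
Precomposition makes $\mathcal F$ a right $\mathcal B$-module category. Its internal Hom from $N$ to $F$ is $N^{\rm ra}F$, where $N^{\rm ra}$ is the right adjoint. This composite lies in $\mathcal B$, since a module functor out of $\mathcal P$ is exact.

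We check the hypotheses of Lemma 7, in its right-handed form. By Lemmas 5 and 6, every object of $\mathcal F$ is a quotient of $\alpha_X^-N\cong N\alpha_X^-$ with $N\in\mathcal N$. This is (a). Condition (b) follows from Lemma 4.

Let $L$ be a projective generator of $\mathcal N$ and $U=L^{\rm ra}$. Lemma 7 says that $F\mapsto UF$ is exact and faithful on $\mathcal F$. We deduce the same for $U$ itself.

Fix $0\ne p\in\mathcal P$. For $M\in\mathcal M$, set
$$F_M=\underline{\operatorname{Hom}}_{\mathcal C_S}(p,-)\triangleright_SM\in\mathcal F.$$
Since $U$ is a $\mathcal C_S$-module functor,
$$UF_M\cong\underline{\operatorname{Hom}}_{\mathcal C_S}(p,-)\triangleright_SU(M).$$
An epimorphism $M\to M'$ induces an epimorphism $F_M\to F_{M'}$, hence an epimorphism $UF_M\to UF_{M'}$. Cokernels of right exact functors are computed pointwise, so we may evaluate at $p$. Since $\underline{\operatorname{End}}_{\mathcal C_S}(p)\triangleright_S-$ is exact and faithful, $UM\to UM'$ is epic. Thus $U$ is exact. If $UM=0$, then $UF_M=0$, so $F_M=0$ and $M=0$. Thus $U$ is faithful.

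By Beck's theorem, $\mathcal M$ is equivalent to the category ${}_D\mathcal P$ of modules over the monad $D=UL$. By Lemma 4, $U$ is braided. So $D$ is an algebra in $\mathcal A$, and the equivalence is braided.

**Step 3: the biequivalence.** Let $D$ be any algebra in $\mathcal A$. Since $D$ is a braided functor, the braiding of $\mathcal P$ lifts to ${}_D\mathcal P={}_D\mathcal A\boxtimes_{\mathcal A}\mathcal P$, which has type $i$.

A module functor into ${}_D\mathcal P$ is a module functor into $\mathcal P$ with a left $D$-action. It is braided exactly when the underlying functor is. Hence
$$\operatorname{Br}(\mathcal P,{}_D\mathcal P)={}_D\mathcal A.$$
By (F1), every right $\mathcal A$-module category arises in this way.

Every $D$-module is canonically a coequalizer of free modules. Consequently, composition with the free module functor identifies right exact module functors out of ${}_D\mathcal P$ with right exact module functors out of $\mathcal P$ carrying a right $D$-action. The inverse is the relative tensor product over $D$. This identification matches the braided functors, because the braiding condition can be checked on free modules. So $\operatorname{Br}(\mathcal P,-)$ induces equivalences
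$$\operatorname{Br}({}_D\mathcal P,{}_{D'}\mathcal P)\simeq{}_{D'}\mathcal A_D\simeq\operatorname{Rex}_{\mathcal A}({}_D\mathcal A,{}_{D'}\mathcal A).$$
Together with Step 2, this proves the biequivalence. The resulting equivalence $\operatorname{Br}(\mathcal P,\mathcal M)\boxtimes_{\mathcal A}\mathcal P\to\mathcal M$ is evaluation.

Now write $\mathcal M={}_D\mathcal P\simeq\mathcal C_A$. The ideals of $A$ are the subobjects of the unit of $\operatorname{Rex}_{\mathcal C}(\mathcal M,\mathcal M)$. They all lie in the closed subcategory $\operatorname{Br}(\mathcal M,\mathcal M)$, which is monoidally equivalent to ${}_D\mathcal A_D$. We obtain a lattice isomorphism between the ideals of $A$ and those of $D$ that preserves powers of ideals. Hence $A$ is indecomposable if and only if $D$ is. By (F3), $A$ is exact if and only if $D$ is. This proves A(2).

**Step 4: the dimension.** The isomorphisms $N\alpha_X^-\cong\alpha_X^-N$ make
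$$\Psi:\mathcal C\boxtimes\mathcal A\to\mathcal B,\qquad X\boxtimes N\mapsto\alpha_X^-N,$$
a tensor functor. It is surjective by Lemmas 5 and 6.

Put $\Lambda=\Psi^{\rm ra}(\mathrm{id})$ and choose an epimorphism $X\boxtimes N\to\Lambda$. Its adjunct $X\triangleright N\to\mathrm{id}$ comes from a map $X\to X'=\underline{\operatorname{Hom}}_{\mathcal C}(N,\mathrm{id})$. So the epimorphism factors through $X'\boxtimes N$. Both $N$ and $\mathrm{id}$ are transparent, so $X'\in\mathcal E$ by Lemma 4. Hence $\Lambda\in\mathcal E\boxtimes\mathcal A$.

It follows that $\Lambda$ is also the value at $\mathrm{id}$ of the right adjoint of the surjective restriction $\mathcal E\boxtimes\mathcal A\to\mathcal A$. Applying (F2) to both functors gives
$$\frac{\operatorname{FPdim}\mathcal C\cdot\operatorname{FPdim}\mathcal A}{\operatorname{FPdim}\mathcal B}=\operatorname{FPdim}\Lambda=\operatorname{FPdim}\mathcal E.$$
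By (1), $\operatorname{FPdim}\mathcal A=d_i$.

**Step 5: the center.** Since $S\in\mathcal E$, the category $\mathcal C_S$ is braided. By (F1), $W\mapsto\beta_W=W\triangleright_S-$ is a fully faithful braided functor $\mathcal E_i\to Z(\mathcal B)$. Each $\beta_W$ is a quotient of $\alpha_W$, so it lies in $\mathcal A$. Restricting half-braidings gives a braided tensor functor $\mathcal E_i\to Z(\mathcal A)$.

To see that it is full, let $f:\beta_W\to\beta_{W'}$ be a morphism in $Z(\mathcal A)$. The half-braiding of $\beta_W$ with $\alpha_X^-$ is induced by $c_{W,X}^{-1}$. It is therefore inverse to the module structure of $\beta_W$ at $X$. As $f$ is a module transformation, it commutes with this half-braiding. So $f$ commutes with the half-braidings against all $\alpha_X^-N$, for $N\in\mathcal A$, and against their quotients. These exhaust $\mathcal B$. Hence $f$ is a morphism in $Z(\mathcal B)$ and comes from $\mathcal E_i$.

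The symmetric subcategory $\mathcal E_i\subseteq Z(\mathcal A)$ lies in its centralizer. By (F4), that centralizer has dimension $d_i^2/d_i=d_i$. So the two coincide, proving A(1).

**Step 6: module braidings.** Let $(\mathcal M,e)$ be any braided module category. If $e'$ is another module braiding, apply Lemma 6 to $\mathrm{id}:(\mathcal M,e)\to(\mathcal M,e')$. It shows that $\epsilon=e'e^{-1}$ is a reflection on the object $\mathrm{id}\in\operatorname{Rex}_{\mathcal C}(\mathcal M,\mathcal M)$.

Conversely, let $\epsilon$ be such a reflection and put $e'=\epsilon e$. Then $e'_X:\alpha_X^+\to\alpha_X^-$ is a module transformation, so (R2) holds. Also $\epsilon_{X,Y\triangleright M}=c\epsilon c^{-1}$ commutes with $e$ by naturality. Hence
$$e'_{X\otimes Y}=\epsilon\,(c\epsilon c^{-1})\,e\,(cec^{-1})=e'c\,e'c^{-1}.$$

So module braidings correspond to $\mathbb F$-module structures on $\mathrm{id}$, that is, to algebra maps $\mathbb F\to\underline{\operatorname{End}}_{\mathcal C}(\mathrm{id})$. (Compare the quantum moment maps of [BBJ, Sch].) By Lemma 4 this algebra lies in $\mathcal E$. It can therefore be computed in the $\mathcal E$-module category $\operatorname{Br}(\mathcal M,\mathcal M)$.

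For $\mathcal M=\bigoplus\mathcal N_i\boxtimes_{\mathcal A_i}\mathcal P_i$, this category is $\prod\operatorname{Rex}_{\mathcal A_i}(\mathcal N_i,\mathcal N_i)$ by A(2). Here $X\in\mathcal E$ acts through the central object $\alpha_X$ of $\mathcal A_i$. This proves A(3). ∎

## 6. Proofs of Theorems B and C(2)

**Theorem B.** A module functor $F:\mathcal P_i\to\mathcal M$ has a unique braided lift to $\mathcal R(\mathcal M)$, obtained by giving $F(p)$ the transported reflection. The lift takes values in $\mathcal R(\mathcal M)^{(i)}$, and module transformations lift as well. Hence
$$\operatorname{Br}(\mathcal P_i,\mathcal R(\mathcal M)^{(i)})\cong\operatorname{Rex}_{\mathcal C}(\mathcal P_i,\mathcal M),$$
and Theorem A(2) gives the decomposition.

Let $0\ne M\in\mathcal M$. By Lemma 3, $(\mathbb F/\mathbb F\mathfrak m_i)\triangleright M$ is a nonzero $\mathbb F$-module in the $i$-th sector. The free module $\mathbb F\triangleright M$ is killed by $\mathfrak r$ only if the inclusion $\mathfrak r\triangleright M\to\mathbb F\triangleright M$ is zero, that is, only if $\mathfrak r=0$. This proves (1).

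Part (2) follows from (1), Lemma 2(1) and Theorem A(2).

If $\mathcal R(\mathcal M)$ is indecomposable exact, then $\mathfrak r=0$ and there is only one sector. So $\mathbb O=\mathbf 1$, and $\mathcal E=\mathrm{Vec}$ by (F4). When $\mathcal E=\mathrm{Vec}$, Theorem A(2) says that $\mathcal R(\mathcal M)\simeq\mathcal M\boxtimes\mathcal C$ is indecomposable exact precisely when $\mathcal M$ is so over $\mathrm{Vec}$. This proves (3). ∎

**Theorem C(2).** The implications (a)⇒(b)⇒(c) are immediate.

Assume (c). By Lemma 2(1), $\mathcal M$ has some type $i$, so $\mathfrak m_i\subseteq\ker\theta_{\mathcal M}$. Hence $\operatorname{Hom}(\mathbf 1,\mathfrak m_i)=0$, and $\operatorname{Hom}(\mathbf 1,\mathbb O)$ embeds in $\operatorname{Hom}(\mathbf 1,S_i)=k$. By (F4), $\mathcal E=\mathrm{Vec}$, which is (d).

Theorem A(2), with $\mathcal P_0=\mathcal C$ and $\mathcal A_0=\mathrm{Vec}$, gives (d)⇒(e). Finally, the regular module category of a nondegenerate category is nondegenerate [WY], so (e)⇒(a). ∎

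**Remark.** It is not enough to require that only multiples of $\mathbf 1$ braid trivially with all of $\mathcal M$. Take $\mathcal C=\operatorname{Rep}(\mathbb Z/2)$ and $\mathcal M=\mathrm{Vec}$, with $e_X$ the action of the generator. This condition holds, but (d) fails.

## 7. Proof of Theorem D

**(1)** The algebra $\mathbb O$ is the function algebra of the supergroup $V\rtimes G$, with the conjugation action [Del]. By the Chinese remainder theorem, $\mathbb O=\prod_i\mathbb O/\mathfrak m_i^N$ for large $N$. So its maximal ideals correspond to its primitive invariant idempotents. These are the indicator functions of the conjugacy classes of $G$.

If $V=0$, there are no nilpotents and $\mathfrak r=0$. If $V\neq0$, the augmentation ideal of the factor $\bigwedge V^*$ belonging to the identity component is a nonzero invariant nilpotent ideal.

**(2)** Suppose $V=0$. Then $\mathcal E_g=\operatorname{Rep}(C_G(g),z)$. The double braiding makes $Z(\mathcal A_g)$ a braided module category over $\mathcal E_g$. By (1) and Lemma 2(1), both applied to $\mathcal E_g$, its sector of index $0$ is a direct summand. That sector is the centralizer of $\mathcal E_g$, which is the semisimple category $\mathcal E_g$ by Theorem A(1).

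Thus $\mathbf 1$ is projective in $Z(\mathcal A_g)$, and by (F2) also in $\mathcal A_g$. So $\mathcal A_g$ is fusion. It has finitely many indecomposable exact module categories [EGNO, §9.1]. Theorem A(2) now gives finiteness.

Suppose $V\neq0$. Since we may take $\mathcal A_0=\mathcal E$, it suffices to find infinitely many indecomposable exact $\mathcal E$-module categories. Let $S$ be the algebra of functions on $G/\langle z\rangle$. The category $\mathcal E_S=\operatorname{Rep}(V\rtimes\langle z\rangle,z)$ has infinitely many such module categories [EO, §4]. They remain indecomposable exact over $\mathcal E$ by (F3).

Restriction is finite-to-one on equivalence classes. Indeed, an extension to $\mathcal E_S$ of the action on $\mathcal E_A$ is determined by a central algebra map $S\to A$. There are finitely many such maps, since $S\cong k^m$ as an algebra and $A$ has finitely many central idempotents.

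**(3)** The nondegenerate fusion category $Z(\mathcal A_g)$ contains $\operatorname{Rep}C_G(g)$ as a subcategory equal to its own centralizer. By [DGNO, Theorem 4.64], it is equivalent to the center of a pointed fusion category with group $C_G(g)$. By [ENO, Theorem 3.1], there is an indecomposable exact $\mathcal A_g$-module category $\mathcal N$ with $\operatorname{Rex}_{\mathcal A_g}(\mathcal N,\mathcal N)\simeq\mathrm{Vec}^{\omega_g}_{C_G(g)}$ for some $\omega_g$. Replace $\mathcal P_g$ by $\mathcal N\boxtimes_{\mathcal A_g}\mathcal P_g$ and use Theorem A(2).

**(4)** There are two sectors. Each $\mathcal A_g$ is fusion of dimension $2$, so it is $\mathrm{Vec}^\omega_{\mathbb Z/2}$ for some $\omega$. For nontrivial $\omega$, the simple objects of the center have self-braidings $1,1,\sqrt{-1},-\sqrt{-1}$. That center does not contain $\mathrm{sVec}$. By Theorem A(1), both $\mathcal A_g$ are therefore $\mathrm{Vec}_{\mathbb Z/2}$. This category has exactly two indecomposable exact module categories. ∎

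## 8. Hopf algebras

**Proof of Corollary E.** (1) For a comodule algebra $B$, the closed module subcategories of $B$-mod are the categories $B/N$-mod with $N$ an $H$-costable ideal. Let $R_H(A)/N$ and $R_i$ correspond to $\mathcal R(A\text{-mod})^{\rm red}$ and its sectors. The ideal $N$ kills all simple modules, so it is nilpotent. Theorems B(1) and D(1) give the decomposition and the criteria for $N=0$.

The regular $R_H(A)$-module is the free $\mathbb F$-module $\mathbb F\triangleright A$, since both represent the forgetful functor to vector spaces. By Lemma 3, its largest quotient in the $i$-th sector is $(\mathbb F/\mathbb F\mathfrak m_i)\triangleright A$. This has dimension $\dim A\dim H/d_i$.

Sugitani's quotient has $K$-matrix $(R_{21}R)_{12}$, so it has type $0$ and is a quotient of $R_0$. Its dimension is $\dim A\dim H/\dim T=\dim R_0$, so it equals $R_0$.

(2) Identify $\mathbb F$ with $H^*$ carrying the coadjoint action. It acts on $B$-modules through $\kappa(f)=(f\otimes\mathrm{id})(K)$, and by definition $\theta_B(f)(h)=\kappa(h\cdot f)$. Thus $\ker\theta_B$ is the largest $H$-submodule of $\ker\kappa$, which is $\ker\theta_{B\text{-mod}}$. Apply Theorem C(1) with $I=\mathfrak m_i$.

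(3) If $(B,K)$ is factorizable, then $B$-mod is nondegenerate [WY, Theorem 6.19]. By Theorem C(2), $H$ is factorizable. For factorizable $H$, the assertion follows from [Su, Theorem 5.2 and Proposition 5.13]. ∎

**Example.** The additional sectors are not described by cotensor products $H\square_TA$. Let $\operatorname{char}k=0$ and $H=k\mathfrak S_3$. Let $s$ be a transposition, $\zeta$ a primitive cube root of unity, and $p_a$, for $a\in\mathbb Z/3$, the primitive idempotents of the subgroup of order three. Put
$$R=\sum_{a,b}\zeta^{ab}\,p_a\otimes p_b,\qquad v=\sum_a\zeta^{-a^2}p_a,\qquad K=sv.$$
Then $R$ is an $R$-matrix and $T=k[\mathbb Z/2]$. In leg notation,
$$R_{21}=R,\qquad Rs_1=s_1R^{-1},\qquad\Delta(v)=v_1v_2R^{-2}.$$
These identities give $R_{21}K_1R=K_1$ and $\Delta(K)=K_2R_{21}K_1R_{21}^{-1}$. So $(k,K)$ is a one-dimensional quasitriangular comodule algebra, whereas every $H\square_TA$ has dimension $3\dim A$.

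The element $K$ acts by $-1$ on the sign representation, so $(k,K)$ lies in the nontrivial sector. Its conjugates span a space of dimension $3=\dim H/d_1$, in agreement with Corollary E(2).
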